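\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\cB}{{\mathcal B}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\fE}{{\mathfrak E}}
\newcommand{\fF}{{\mathfrak F}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Two-level and three-level cascades]{Cascade Factorizations in Two Variables and a Conjecture of Laneve and Wolf}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 47A68. Secondary: 15A54, 47A56, 81P68, 94A12}
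\keywords{Paraunitary matrix, Blaschke--Potapov factor, Linear pencil, Multivariable quantum signal processing, Amplitude amplification}

\begin{abstract}
Laneve and Wolf conjectured that, in bivariate quantum signal processing, a state with two components which can be prepared by their three-level protocol can also be prepared by a two-level protocol. We disprove this conjecture. We construct real polynomials $P,Q$ of degree two in each variable, with $|P|^2+|Q|^2=1$ on the torus, such that a monomial multiple of $(P,Q,0)$ is a column of a product of constant $3\times3$ unitaries and copies of $\diag(1,z,w)$, while $(P,Q)$ is not a column of any product of constant $2\times2$ unitaries and diagonal monomial matrices. The degree is the smallest possible. Moreover the conjecture remains false when any countable set of paraunitary $2\times 2$ matrices is added to the two-level gates. As a consequence we obtain a paraunitary $2\times2$ matrix $\Phi$ which has no cascade factorization although $\Phi\oplus1$ has one.
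\end{abstract}

\maketitle

\section{Introduction}

One of the basic facts about matrix inner functions, going back to Potapov \cite{Potapov}, is that a matrix polynomial which is unitary on the circle is a constant unitary times a product of linear pencils $\Pi^\perp+z\Pi$, with each $\Pi$ an orthogonal projection. The same pencils are the building blocks of the Berger--Coburn--Lebow model for commuting isometries \cite{BCL}. In engineering the factorization appears as the cascade structure of lossless filter banks \cite{Vaid}, and more recently it has become the algebraic core of quantum signal processing \cite{LYC}: every polynomial unit vector on the circle can be prepared by alternating constant unitaries with a fixed signal matrix.

In two variables the situation is quite different. It has been known in the filter-bank literature since the 1990s that a $2\times2$ matrix polynomial which is unitary on the torus need not be a product of constant unitaries and delays (see \cite{Park}). The question arose again when Rossi and Chuang \cite{RC} introduced multivariable quantum signal processing. Their protocol acts on a two-level system and calls one of two commuting signals $z,w$ at each step. N\'emeth, K\"ov\'er, Kulcs\'ar, Mikl\'osi and Gily\'en \cite{NKKMG} found a unit vector which this protocol cannot prepare (see also \cite{MMF}), and Ito, Mori, Sakamoto and Fujii \cite{IMSF} gave an algorithm deciding which ones it can. For approaches using larger auxiliary spaces we refer to \cite{Laneve, Low}.

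Laneve and Wolf \cite{LW} proposed a protocol on a three-level system with the single signal matrix $\diag(1,z,w)$. It can simulate the two-level protocol, and they conjectured a converse. In the form in which they explain it \cite[Conjecture 7 and the discussion following it]{LW}, the conjecture asserts that {\em if the output of the three-level protocol takes its values in a fixed two-dimensional subspace, then it can also be produced by a two-level protocol}. Thus the third level would be of no help in preparing a state of a qubit, and the algorithm of \cite{IMSF} would decide which such states the three-level protocol can prepare.

Our purpose here is to show that the conjecture is false. For each $\lambda\in(0,1)$ we construct a unit vector $x_\lambda=(P,Q)$, of degree two in each variable, such that {\em a monomial multiple of $(P,Q,0)$ is an output of the three-level protocol, whereas no monomial multiple of $(P,Q)$ is an output of a two-level protocol of any length} (Theorem \ref{T:main}). The failure cannot be repaired by giving the two-level system countably many additional gates (Corollary \ref{C:countable}). In the language of filter banks, one idle channel can turn a non-factorable two-channel system into a factorable one (Corollary \ref{C:matrix}).

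We regard a cascade as a product of pencils $\Pi(w)^\perp+z\Pi(w)$ in the single variable $z$. With two levels the last projection in a reduced product is determined by the output, so that a pole of this projection is an obstruction. This is in essence the phenomenon behind the examples in \cite{Park, NKKMG}. What is new is the way around the obstruction with three levels. Amplitude amplification \cite{BHMT} allows us to replace the third component $0$ by a small monomial. For suitable $x_\lambda$, two pencils then lower the degree in $z$ from two to one, and two further pencils lower it to zero. The last two pencils have Laurent polynomial entries provided that a certain Laurent polynomial with four zeros divides another one, and we arrange this by inserting a long delay $w^j$ and applying the Poincar\'e--Miranda theorem.

The plan of the paper is the following. Section \ref{S:prelim} sets up (i) notation, (ii) the two protocols, (iii) the one-variable factorization, and (iv) two classical tools. Section \ref{S:two} gives the obstruction for two levels and Section \ref{S:three} gives two reduction principles for three levels. The divisibility problem is solved in Section \ref{S:div}, and these pieces are put together in Section \ref{S:main}.

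\section{Preliminaries}\label{S:prelim}

\subsection{Notation}
The following conventions are in force throughout.
\begin{itemize}
\item $\cB=\bC[w,w^{-1}]$, $\cR=\cB[z,z^{-1}]$ and $\cK=\bC(w)$. A {\em monomial} is $z^kw^l$ with $k,l\in\mathbb Z$. The unit circle is $\bT$, and $e_1,\dots,e_n$ is the standard basis of $\bC^n$. Vectors are columns, although we write them in a row.
\item For $f\in\cK[z,z^{-1}]$ we put $f^*(z,w)=\overline{f(1/\bar z,1/\bar w)}$. For matrices, $*$ includes transposition. If $f\in\cB$ has real coefficients, then $f^*(w)=f(1/w)$.
\item $|f|^2=ff^*$, $\langle x,y\rangle=y^*x$ and $|x|^2=\langle x,x\rangle$. These are rational functions. They have their usual meaning on $\bT^2$, but we also evaluate them elsewhere, where they may be negative or complex.
\item A square matrix $G$ is {\em paraunitary} if $G^*G=I$. A {\em state} is a vector $x\in\cR^n$ with $|x|^2=1$.
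\item The {\em leading coefficient} of a nonzero vector over $\cK[z,z^{-1}]$ is the coefficient of the highest power of $z$ occurring in it.
\end{itemize}

\subsection{Cascades with motivation from quantum signal processing}
An output of the {\em two-level protocol} is a state
$$
U_NW_NU_{N-1}\cdots W_1U_0e_1,\qquad U_k\in SU(2),\quad W_k\in\{\diag(1,z),\diag(1,w)\}.
$$
Other diagonal monomial signal matrices, such as $\diag(z,z^{-1})$, are also in use. An output of the {\em three-level protocol} (Protocol C in \cite{LW}) is a state
\begin{equation}\label{protocol}
U_NWU_{N-1}\cdots WU_0e_1,\qquad U_k\in SU(3),\quad W=\diag(1,z,w).
\end{equation}
It is convenient to allow inverses and to work with groups.

\begin{definition}
We denote by $\fE_n$ the group generated by $U(n)$ and the $n\times n$ diagonal matrices with monomial entries. Its elements are called {\em cascades}. A state $x\in\cR^n$ is {\em reachable} if $x=Ge_1$ for some $G\in\fE_n$.
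\end{definition}

Monomial multiples of outputs of any version of the two-level protocol are reachable. For three levels we need the converse. Comparisons of this kind between signal matrices are made in \cite{LW}; we include a proof of the form which we use.

\begin{proposition}\label{P:protocol}
If a state $x\in\cR^3$ is reachable, then some monomial multiple of $x$ has the form \eqref{protocol}.
\end{proposition}

\begin{proof}
Let $\fE'$ be the group generated by $U(3)$, $W$ and the scalar monomial matrices. Since $W\diag(w,1,z)\diag(z,w,1)=zwI$, every element of $\fE'$ is a monomial times a product $U_NW\cdots WU_0$ with $U_k\in U(3)$. The group $\fE'$ contains
$$
\diag(z,1,w)W^{-1}=\diag(z,z^{-1},1),\qquad \diag(w,z,1)W^{-1}=\diag(w,1,w^{-1}),
$$
and hence all diagonal monomial matrices of determinant $1$.

Let $\Lambda$ be any diagonal monomial matrix and let $U\in U(3)$ fix some $e_i$. The matrix $\Lambda U\Lambda^{-1}$ does not depend on the $i$-th entry of $\Lambda$, which we may alter so that $\det\Lambda=1$. Hence $\Lambda U\Lambda^{-1}\in\fE'$. Such matrices $U$ generate $U(3)$, and $\Lambda$ commutes with $W$, so $\Lambda$ normalizes $\fE'$. Thus every $G\in\fE_3$ has the form $G'\Lambda$ with $G'\in\fE'$, and $Ge_1$ is a monomial multiple of $G'e_1$. Finally, we can make $\det U_k=1$ for $k\ge1$ by moving scalar factors into $U_0$, and then make $\det U_0=1$ by rescaling its last column.
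\end{proof}

\subsection{Linear pencils and factorization in one variable}
If $0\ne a\in\cK^n$, then $|a|^2\neq0$, and we define the projection $\Pi_a$ and the paraunitary pencil $D(a)$ by
$$
\Pi_a=\frac{aa^*}{|a|^2},\qquad D(a)=(I-\Pi_a)+z\,\Pi_a .
$$
Thus $D(a)$ multiplies $a$ by $z$ and fixes the vectors orthogonal to $a$. The next lemma is the classical one-variable factorization (see \cite{Potapov, Vaid}).

\begin{lemma}\label{L:one}
Let $a\in\cB^n$ and suppose that $|a|^2=\rho^2$ for a constant $\rho>0$. Then $a/\rho$ is reachable and $D(a)\in\fE_n$.
\end{lemma}

\begin{proof}
We may assume that $\rho=1$ and $a=a_0+\dots+a_mw^m$ with $a_0,a_m\ne0$. If $m\geq1$, then $|a|^2=1$ gives $a_0\perp a_m$, so that $(I-\Pi_{a_m}+w^{-1}\Pi_{a_m})a$ is a polynomial state of smaller degree. By induction $a=Ge_1$ with $G\in\fE_n$. Then $D(a)=G\diag(z,1,\dots,1)G^{-1}$.
\end{proof}

\subsection{Two classical tools}
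If $f=f_0+f_1(w+w^{-1})$ has real coefficients and is positive on $\bT$, then $f=|\ell|^2$, where
\begin{equation}\label{FR}
\ell=\tfrac12\big(\sqrt{f(1)}+\sqrt{f(-1)}\big)+\tfrac12\big(\sqrt{f(1)}-\sqrt{f(-1)}\big)w .
\end{equation}
We call $\ell$ the {\em Fej\'er--Riesz factor} of $f$.

We also use the Poincar\'e--Miranda theorem (see \cite{Kulpa}): {\em a continuous complex function on a closed rectangle has a zero if its real part is positive on one side and negative on the opposite side, and its imaginary part is positive on one of the two remaining sides and negative on the other.}

\section{An obstruction for two-level cascades}\label{S:two}

For $\lambda\in(0,1)$ let $\cO_\lambda$ be the ring of functions in $\cK$ having no pole at $\lambda$ or $1/\lambda$. It is closed under $*$.

\begin{definition}
A nonzero vector $a\in\cK^2$ is {\em $\lambda$-regular} if $\Pi_a$ has entries in $\cO_\lambda$. We denote by $\fF_\lambda$ the group generated by $zI$, the paraunitary $2\times2$ matrices over $\cO_\lambda$, and the pencils $D(a)$ with $a$ $\lambda$-regular.
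\end{definition}

Since $\diag(z,1)=D(e_1)$, we have $\fE_2\subset\fF_\lambda$ for every $\lambda$.

\begin{thm}\label{T:obstruction}
\begin{enumerate}
\item If $G\in\fF_\lambda$, then the leading coefficient of $Ge_1$ is $\lambda$-regular.
\item A paraunitary $2\times2$ matrix over $\cK[z,z^{-1}]$ belongs to $\fF_\lambda$ for all but finitely many $\lambda$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Part (1)]
For $a=(a',a'')$ put $a^\perp=(-a''^*,a'^*)$. Then $\Pi_{a^\perp}=I-\Pi_a$ and $D(a)^{-1}=z^{-1}D(a^\perp)$. If $U$ is paraunitary over $\cO_\lambda$, then $UD(a)=D(Ua)U$ and $U$ preserves $\lambda$-regularity. Hence we can write
$$
Ge_1=z^kD(a_m)\cdots D(a_1)a_0
$$
with $\lambda$-regular vectors $a_0,\dots,a_m$. Choose such a representation with $m$ minimal. If $\langle a_0,a_1\rangle=0$, then $D(a_1)a_0=a_0$. If $\langle a_i,a_{i+1}\rangle=0$ with $i\ge1$, then $D(a_{i+1})D(a_i)=zI$. Both contradict minimality. Therefore the coefficient $\Pi_{a_m}\cdots\Pi_{a_1}a_0$ of $z^{k+m}$ is a nonzero multiple of $a_m$. It is thus the leading coefficient, and it is $\lambda$-regular.

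{\em Proof of Part (2).} After multiplying by a power of $z$, write the matrix as $G=G_0+\dots+G_mz^m$ with $G_0,G_m\neq0$. If $m\ge1$, then $G_m^*G_0=0$, so the ranges of $G_0$ and $G_m$ are orthogonal lines in $\cK^2$. If $a$ spans the range of $G_m$, then $D(a)^{-1}G$ is a polynomial in $z$ of degree less than $m$. By induction $G$ is a product of a power of $z$, finitely many pencils and a paraunitary matrix over $\cK$. These factors have only finitely many poles in $w$.
\end{proof}

\section{Reduction principles for three-level cascades}\label{S:three}

We identify $x\in\cR^2$ with $(x,0)\in\cR^3$ when it is combined with $e_3$. The first principle is a form of exact amplitude amplification \cite{BHMT}.

\begin{lemma}\label{L:amplify}
Let $x\in\cR^2$ be a state and put $x(\phi)=(\sin\phi)\,x+(\cos\phi)\,e_3$. If $x(\phi_0)$ is reachable for some $\phi_0\in(0,\pi/2)$, then $(x,0)$ is reachable.
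\end{lemma}

\begin{proof}
Let $S$ be the set of $\phi\in[0,\pi/2]$ for which $x(\phi)$ is reachable. If $x(\phi)=Ge_1$ with $G\in\fE_3$ and $\zeta\in\bT$, then
$$
I+(\zeta-1)x(\phi)x(\phi)^*=G\diag(\zeta,1,1)G^{-1}\in\fE_3 .
$$
This matrix maps $e_3$ to the state
$$
(\zeta-1)\sin\phi\cos\phi\cdot x+\big(1+(\zeta-1)\cos^2\phi\big)e_3 .
$$
The two coefficients are constants, and a constant diagonal unitary removes their phases. Letting $\zeta$ vary, we see that $S$ contains every $\phi'\in[0,\pi/2]$ with $\sin\phi'\le\sin2\phi$. Taking $\phi=\phi_0$ shows that $2^{-k}\pi/2\in S$ for large $k$. Doubling this angle $k$ times gives $\pi/2\in S$.
\end{proof}

The second principle removes the variable $z$ from a vector of degree one.

\begin{lemma}\label{L:degreeone}
Let $y,m,v\in\cB^3$ and $h,\eta\in\cB$. Suppose that
$$
\langle y,m\rangle=\langle v,m\rangle=0,\qquad |v|^2=1,\qquad\langle y,v\rangle=h\eta,
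$$
and that $|m|^2+|\eta|^2$ is a positive constant. Then $y+zhm=G\,(y+hm)$ for some $G\in\fE_3$.
\end{lemma}

\begin{proof}
We have
$$
D(v)(y+zhm)=(y-h\eta v)+zh(m+\eta v).
$$
The vector $y-h\eta v$ is orthogonal to both $m$ and $v$, so the right side equals $D(m+\eta v)(y+hm)$. Since $|m+\eta v|^2=|m|^2+|\eta|^2$, Lemma \ref{L:one} shows that $G=D(v)^{-1}D(m+\eta v)$ is a cascade.
\end{proof}

\section{A divisibility problem for Laurent polynomials}\label{S:div}

Fix $\lambda\in(0,1)$ and put $t=\lambda+1/\lambda>2$. For $q$ in the interval $J=(0,(6t+1)^{-1/2}]$ let
$$
p=\frac{1-q^2}{2tq^2},\qquad\text{so that}\quad p\ge3,\quad q^2<\tfrac1{13},\quad pq^2<\tfrac14 .
$$
We introduce the following elements of $\cB$, all with real coefficients:
\begin{align}
&\Theta=pq^2(t-w-w^{-1})=\tfrac12(1-q^2)-pq^2(w+w^{-1}),\notag\\
&\gamma=q(pw^{-1}+1),\qquad \kappa=pq^3w,\qquad\sigma=\gamma-\kappa,\label{data}\\
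&\varphi=\sigma-\gamma\Theta,\qquad\psi=\sigma^*\gamma+\Theta^2.\notag
\end{align}
Note that $0<\Theta<1$ on $\bT$ and that the zeros of $\Theta$ are $\lambda$ and $1/\lambda$. We also need the positive constants
$$
A=\tfrac12(1+q^2)+p^2q^2,\qquad C=(1+q^2)^2\big(\tfrac14+p^2q^2\big),\qquad \delta=C-p^2q^6>\tfrac14,
$$
and the Laurent polynomial
\begin{equation}\label{M}
M=\Theta(1-\Theta)+|\varphi|^2/A .
\end{equation}

\begin{lemma}\label{L:identities}
\begin{enumerate}
\item $|\gamma|^2+\Theta=A$, $\ |\sigma|^2+\Theta^2=C$, and $\psi=\delta+pq^4w+p^2q^4w^2$.
\item $AM=C-\delta\Theta$ and $|\psi|^2=A(C-\Theta M)$.
\item $\delta-M>0$ on $\bT$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Part (1)]
Expanding gives
\begin{align*}
|\gamma|^2&=q^2(p^2+1)+pq^2(w+w^{-1}),\\
|\sigma|^2&=q^2(p^2+1+p^2q^4)+pq^2(1-q^2)(w+w^{-1})-p^2q^4(w^2+w^{-2}),\\
\Theta^2&=\tfrac14(1-q^2)^2+2p^2q^4-pq^2(1-q^2)(w+w^{-1})+p^2q^4(w^2+w^{-2}).
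\end{align*}
The first two identities follow. Then $\psi=C+\sigma^*\kappa$, which is the third.

{\em Proof of Part (2).} Since $\sigma\gamma^*+\sigma^*\gamma=|\sigma|^2+|\gamma|^2-|\kappa|^2$ and $|\kappa|^2=C-\delta$, Part (1) gives
\begin{align*}
|\varphi|^2&=(1-\Theta)\big(|\sigma|^2-\Theta|\gamma|^2\big)+(C-\delta)\Theta\\
&=(1-\Theta)(C-A\Theta)+(C-\delta)\Theta .
\end{align*}
Hence $AM=C-\delta\Theta$. Next, the cross terms in $|\psi|^2+\Theta|\varphi|^2$ cancel, and
$$
|\psi|^2+\Theta|\varphi|^2=\big(|\gamma|^2+\Theta\big)\big(|\sigma|^2+\Theta^3\big)=A\big(C-\Theta^2(1-\Theta)\big).
$$
By \eqref{M} this is the second identity.

{\em Proof of Part (3).} By Part (2),
$$
A(\delta-M)=\delta(A+\Theta)-C=pq^2\big(p(\delta-q^4)-\delta(w+w^{-1})\big).
$$
On $\bT$ the last factor is at least $\delta-3q^4$, which is positive.
\end{proof}

Let $\eta$ be the Fej\'er--Riesz factor \eqref{FR} of $\delta-M$, so that
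\begin{equation}\label{eta}
M+|\eta|^2=\delta .
\end{equation}
It is a real polynomial of degree one which depends continuously on $q$.

\begin{proposition}\label{P:div}
There exist $q\in J$, $\mu>0$ and a positive integer $j$ such that
\begin{enumerate}
\item $A\mu^2\Theta>1$ on $\bT$, and
\item $N:=\mu^2|\psi|^2-|\eta|^2$ divides $\eta+\mu w^j\psi$ in $\cB$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{L:identities} the zeros of $\psi$ are
$$
\omega_0(q)=\frac{-1+i\sqrt{4\delta q^{-4}-1}}{2p}
$$
and its conjugate. They are not real, and
$$
|\omega_0(q)|=\frac{\sqrt\delta}{pq^2}>2,\qquad\cos\arg\omega_0(q)=-\frac{q^2}{2\sqrt\delta}.
$$
The last quantity is nonzero and tends to $0$ with $q$. We can therefore choose $q_1<q_2$ in $J$ and a number $\vartheta$ lying strictly between $\arg\omega_0(q_1)$ and $\arg\omega_0(q_2)$, the arguments being taken in $(0,\pi)$.

Consider the quartic polynomial $w^2(|\psi|^2-r^2|\eta|^2)$, whose leading coefficient $\delta p^2q^4$ does not depend on $r$. For $r=0$ it has one simple zero in each of the four components of $\bC\setminus(\mathbb R\cup\bT)$. By continuity of the zeros and compactness, the same holds for all $(q,r)$ in a rectangle $[q_1,q_2]\times[0,r_0]$ with $r_0>0$. Let $\omega=\omega(q,r)$ be the zero with $|\omega|>1$ and $\operatorname{Im}\omega>0$. It is continuous in $(q,r)$, and $\omega(q,0)=\omega_0(q)$. The zeros of $\psi^*$ lie in the open unit disk and the zero of $\eta^*$ is real. Hence $-\psi^*(\omega)/\eta^*(\omega)$ is continuous and nowhere zero on the rectangle, and so it has a continuous logarithm $H(q,r)$.

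Choose $0<\xi_1<\xi_2$ with $\xi_1<\log|\omega_0(q)|<\xi_2$ for all $q\in[q_1,q_2]$, and integers $k_j$ with $2\pi k_j/j\to\vartheta$. For large $j$ define, using the principal logarithm,
$$
f_j(q,\xi)=\log\omega(q,e^{-j\xi})-\xi-\frac{H(q,e^{-j\xi})+2\pi ik_j}{j}
$$
on $[q_1,q_2]\times[\xi_1,\xi_2]$. These functions converge uniformly to $\log\omega_0(q)-\xi-i\vartheta$. The real part of this limit is positive for $\xi=\xi_1$ and negative for $\xi=\xi_2$, and its imaginary part has strictly opposite signs for $q=q_1$ and $q=q_2$. By the Poincar\'e--Miranda theorem, $f_j$ has a zero $(q,\xi)$ for every large $j$.

Put $\mu=e^{j\xi}$. As $\mu\ge e^{j\xi_1}$ and $A\Theta$ has a positive lower bound on $[q_1,q_2]\times\bT$, we may fix $j$ so large that (1) holds. Let $\omega=\omega(q,1/\mu)$ and $L=\eta+\mu w^j\psi$. Then $N(\omega)=0$. Exponentiating $jf_j(q,\xi)=0$ gives $\omega^j=-\mu\psi^*(\omega)/\eta^*(\omega)$, that is, $L^*(\omega)=0$. From the identity
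\begin{equation}\label{LN}
\eta L^*-\mu w^{-j}\psi^*L=-N
\end{equation}
and $\psi^*(\omega)\ne0$ we get $L(\omega)=0$ as well. Since $L$ and $N=N^*$ have real coefficients, both vanish at the four distinct points $\omega$, $\bar\omega$, $1/\omega$, $1/\bar\omega$. These are all the zeros of the quartic $w^2N$, and (2) follows.
\end{proof}

\section{States which need a third level}\label{S:main}

We can now state and prove the main result.

\begin{thm}\label{T:main}
For every $\lambda\in(0,1)$ there is a state $x_\lambda=(P,Q)$, where $P$ and $Q$ are real polynomials of degree at most two in each of $z$ and $w$, with the following properties.
\begin{enumerate}
\item The leading coefficient of $x_\lambda$ is not $\lambda$-regular. In particular $x_\lambda$ is not reachable, and no monomial multiple of $x_\lambda$ is an output of the two-level protocol.
\item The state $(P,Q,0)$ is reachable, and some monomial multiple of it is an output of the three-level protocol \eqref{protocol}.
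\end{enumerate}
Consequently the conjecture of Laneve and Wolf is false.
\end{thm}

\begin{proof}[Construction of $x_\lambda$]
Take $q,\mu,j$ as in Proposition \ref{P:div} and keep the notation of Section \ref{S:div}. Since $\Theta<1$ on $\bT$ we have $A\mu^2>1$, and we define $\eps>0$ by
\begin{equation}\label{eps}
\eps^2A\mu^2=1+\eps^2 .
\end{equation}
Then $(1+\eps^2)\Theta-\eps^2=\eps^2(A\mu^2\Theta-1)$ is positive on $\bT$. Let $\alpha$ and $h$ be the Fej\'er--Riesz factors given by
\begin{equation}\label{alphah}
|\alpha|^2=1-\Theta,\qquad|h|^2=(1+\eps^2)\Theta-\eps^2,
\end{equation}
and put $g=\eps\alpha$ and $\theta=(pq^2/\lambda)^{1/2}(w-\lambda)$. Thus $|g|^2+|h|^2=\Theta=|\theta|^2$.

At $w=\lambda$ we have $\sigma\sigma^*=C$, $gg^*=\eps^2$ and $hh^*=-\eps^2$. So the real numbers $(\sigma^*h)(\lambda)$ and $(\sigma g)(\lambda)$ are nonzero. Let $(c,s)$ be a real multiple of this pair with $c^2+s^2=1$; then $cs\ne0$. The vectors
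$$
a=(c\,\theta,\ s\,w\theta^*),\qquad\tilde a=(-s\,\theta,\ c\,w\theta^*)
$$
satisfy $|a|^2=|\tilde a|^2=\Theta$ and $\langle a,\tilde a\rangle=0$. Define
\begin{equation}\label{X}
X=\Big(g-\frac{z\sigma^*h}{\Theta}\Big)a+z\Big(\frac{\sigma g}{\Theta}+zh\Big)\tilde a .
\end{equation}
The terms involving $z^{\pm1}$ cancel in $|X|^2$, and
$$
|X|^2=\Theta\,\big(|g|^2+|h|^2\big)\Big(1+\frac{|\sigma|^2}{\Theta^2}\Big)=\Theta^2+|\sigma|^2=C .
$$
The coefficients of $z^0$ and $z^2$ in $X$ are $ga$ and $h\tilde a$, which are polynomials of degree at most two in $w$. The coefficient of $z$ is
\begin{equation}\label{middle}
\Big(-\frac{s\,\sigma g+c\,\sigma^*h}{\theta^*},\ \ w\,\frac{c\,\sigma g-s\,\sigma^*h}{\theta}\Big).
\end{equation}
The second numerator vanishes at $\lambda$ by the choice of $(c,s)$. The value of the first numerator at $1/\lambda$ is $(s\,\sigma^*g^*+c\,\sigma h^*)(\lambda)$. This is a multiple of the value of $|\sigma|^2(|g|^2+|h|^2)$ at $\lambda$, and so it is zero. Both numerators involve only the powers $w^{-1},\dots,w^2$. Hence both entries of \eqref{middle} are polynomials of degree at most two. We set $x_\lambda=X/\sqrt C$.

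\smallskip
{\em Proof of Part (1).} The leading coefficient of $X$ is $h\tilde a$. The $(1,2)$-entry of $\Pi_{\tilde a}$ is
$$
-cs\,\frac{\theta}{w\theta^*}=-cs\,\frac{w-\lambda}{1-\lambda w},
$$
which has a pole at $1/\lambda$. Now apply Theorem \ref{T:obstruction}(1) and the inclusion $\fE_2\subset\fF_\lambda$.

\smallskip
{\em Proof of Part (2).} Regard $a$, $\tilde a$ and $X$ as vectors with third component zero, and put
$$
V=X+\eps z\kappa\,e_3=X+\eps pq^3zw\,e_3,\qquad|V|^2=C+\eps^2(C-\delta).
$$
We show in three steps that a cascade carries $V$ to a vector in $\cB^3$.

{\em Step 1: the first pencil.} Let
$$
u=\tilde a+\alpha^*e_3,\qquad u'=\alpha\tilde a-\Theta e_3 .
$$
The vectors $a,u,u'$ are mutually orthogonal, with $|u|^2=1$ and $|u'|^2=\Theta$. Moreover $\tilde a=\Theta u+\alpha^*u'$ and $e_3=\alpha u-u'$. Substitute these expressions in $V$ and use $g=\eps\alpha$, $\sigma+\kappa=\gamma$ and $\sigma(1-\Theta)-\kappa\Theta=\varphi$. This gives
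$$
V=\Big(\eps\alpha-\frac{z\sigma^*h}{\Theta}\Big)a+z\big(\eps\alpha\gamma+zh\Theta\big)u+z\Big(\frac{\eps\varphi}{\Theta}+zh\alpha^*\Big)u' ,
$$
and therefore
\begin{equation}\label{step1}
D(u)^{-1}V=\eps\alpha\,(a+\gamma u)+zh\Big(\Theta u-\frac{\sigma^*}{\Theta}\,a\Big)+z\Big(\frac{\eps\varphi}{\Theta}+zh\alpha^*\Big)u' .
\end{equation}

{\em Step 2: the second pencil.} Let
$$
b=a+\gamma u,\qquad b'=\Theta u-\gamma^*a .
$$
The vectors $b,b',u'$ are mutually orthogonal, and $|b|^2=A$, $|b'|^2=A\Theta$ by Lemma \ref{L:identities}(1). The vector $\Theta u-\sigma^*a/\Theta$ lies in the span of $b$ and $b'$, and its inner products with them are $-\varphi^*$ and $\psi$. So it equals $-\varphi^*b/A+\psi b'/(A\Theta)$. It follows from \eqref{step1} that
\begin{equation}\label{step2}
z^{-1}D(b)D(u)^{-1}V=y+zhm,
\end{equation}
where
$$
y=\eps\alpha\,b+\frac{h\psi}{A\Theta}\,b'+\frac{\eps\varphi}{\Theta}\,u',\qquad m=\alpha^*u'-\frac{\varphi^*}{A}\,b .
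$$
By Lemma \ref{L:one}, $D(u)$ and $D(b)$ are cascades. Hence the left side of \eqref{step2} lies in $\cR^3$, so that $y\in\cB^3$. Clearly $m\in\cB^3$. From the orthogonal expansions and \eqref{M} we read off
\begin{equation}\label{inner}
\langle y,m\rangle=\langle b',m\rangle=0,\qquad\langle y,b'\rangle=h\psi,\qquad|m|^2=M .
\end{equation}
Cascades are paraunitary, so $|y|^2=|V|^2-|h|^2M$. Using \eqref{alphah}, and then Lemma \ref{L:identities}(2), \eqref{eta} and \eqref{eps}, we obtain
\begin{equation}\label{ynorm}
|y|^2=(1+\eps^2)(C-\Theta M)-\eps^2(\delta-M)=\eps^2\big(\mu^2|\psi|^2-|\eta|^2\big)=\eps^2N .
\end{equation}

{\em Step 3: the last two pencils.} By Proposition \ref{P:div}(2),
$$
F=\frac{\eta+\mu w^j\psi}{\eps^2N}\in\cB,\qquad\text{and hence}\qquad v=h^*F^*\,y-\mu w^{-j}\,b'\in\cB^3 .
$$
By \eqref{inner} and \eqref{ynorm} we have $\langle v,m\rangle=0$ and
$$
\langle y,v\rangle=hF\eps^2N-\mu w^jh\psi=h\eta,\qquad\langle b',v\rangle=|h|^2F\psi^*-\mu w^jA\Theta .
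$$
Identity \eqref{LN} says that $\eta F^*-\mu w^{-j}\psi^*F=-\eps^{-2}$. Together with \eqref{eps} and \eqref{alphah} this yields
\begin{align*}
|v|^2&=h^*F^*\langle y,v\rangle-\mu w^{-j}\langle b',v\rangle
=|h|^2\big(\eta F^*-\mu w^{-j}\psi^*F\big)+\mu^2A\Theta\\
&=\eps^{-2}\big((1+\eps^2)\Theta-|h|^2\big)=1 .
\end{align*}
Finally $|m|^2+|\eta|^2=\delta$ by \eqref{eta}. All hypotheses of Lemma \ref{L:degreeone} are satisfied, and with \eqref{step2} we conclude that $V=G(y+hm)$ for some $G\in\fE_3$.

The vector $y+hm$ lies in $\cB^3$, and $|y+hm|^2=|V|^2$ is a positive constant. By Lemma \ref{L:one} the normalization of $V$ is reachable. Applying $\diag(1,1,z^{-1}w^{-1})$, we find that $(\sin\phi_0)x_\lambda+(\cos\phi_0)e_3$ is reachable, where $\phi_0\in(0,\pi/2)$ is given by $\cot\phi_0=\eps pq^3/\sqrt C$. Lemma \ref{L:amplify} now shows that $(x_\lambda,0)$ is reachable, and Proposition \ref{P:protocol} finishes the proof.
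\end{proof}

Since the position $\lambda$ of the obstruction is arbitrary, the conjecture cannot be saved by enlarging the supply of two-level gates by a countable set.

\begin{corollary}\label{C:countable}
Let $\mathfrak G$ be the group generated by $\fE_2$ and countably many paraunitary $2\times2$ matrices over $\cR$. Then, for all but countably many $\lambda\in(0,1)$, the state $x_\lambda$ is not of the form $Ge_1$ with $G\in\mathfrak G$.
\end{corollary}

\begin{proof}
By Theorem \ref{T:obstruction}(2), $\mathfrak G\subset\fF_\lambda$ for all but countably many $\lambda$. For such $\lambda$ combine Theorem \ref{T:obstruction}(1) with Theorem \ref{T:main}(1).
\end{proof}

There is also a version for matrices in place of states.

\begin{corollary}\label{C:matrix}
The paraunitary matrix $\Phi=I_2-2x_\lambda x_\lambda^*$ is not a cascade, but $\Phi\oplus1$ is a cascade.
\end{corollary}

\begin{proof}
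If $(x_\lambda,0)=Ge_1$ with $G\in\fE_3$, then $\Phi\oplus1=G\diag(-1,1,1)G^{-1}\in\fE_3$. On the other hand, by \eqref{X} the leading coefficient of $\Phi e_1$ is $-2C^{-1}(cg\theta)^*h\,\tilde a$, which is not $\lambda$-regular. By Theorem \ref{T:obstruction}(1), $\Phi\notin\fE_2$.
\end{proof}

\begin{remark}
\textbf{Sharpness and limitations:} The degree in Theorem \ref{T:main} cannot be lowered in either variable (compare \cite{NKKMG}). Indeed, let $x=x_0+zx_1$ be a state with $x_0,x_1\in\cB^2$ and $x_1\neq0$. Write $x_1=ha$, where $h\in\cB$ and $a\in\cB^2$ has coprime entries. Since $x_0\perp a$, we have $x_0=ga^\perp$ with $g\in\cB$, and then $(|g|^2+|h|^2)|a|^2=1$. This forces $|a|^2$ to be constant, so $x=D(a)(x_0+x_1)$ is reachable by Lemma \ref{L:one}. The same argument applies with $z$ and $w$ interchanged.

The numbers $q$ and $\mu$ come from the Poincar\'e--Miranda theorem and are not given in closed form. Once they and $j$ are chosen, the state and the four pencils are explicit. The resulting protocol may be very long, because of the delay $w^j$ and the amplification step, and we have not tried to minimize its length. We also do not claim that every state with two components becomes reachable when a third level is added.
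\end{remark}

\end{document}
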